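\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Eeff}{E_{\mathrm{eff}}}
\newcommand{\geff}{\gamma_{\mathrm{eff}}}
\newcommand{\vsh}{v_{\mathrm{sh}}}
\newcommand{\vwr}{v_{\mathrm{wr}}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}

\title{A short proof of the $\Gamma$-limit for curvature-driven wrinkling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How complicated must a wrinkling pattern be to flatten a curved shell at the least possible cost? Tobasco proved that the rescaled energy of a weakly curved floating shell $\Gamma$-converges to a linearized area functional, using recovery sequences patched together from many herringbones. We give a short, self-contained proof in which one herringbone covers the whole shell. Its bands are straight and equally wide. Its two families of wrinkles are read off from the Cholesky factorization of the compression to be absorbed, and its energy is found from pointwise identities and the divergence theorem. The proof works on every bounded Lipschitz domain, star-shaped or not, and in a wider range of parameters than the original.
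\end{abstract}

\tableofcontents

\section{Introduction}

A curved shell cannot lie flat without changing its lengths. If it is thin enough and is laid on water, it stays close to the plane and stores its excess material in fine wrinkles \cite{aharoni}. Hardly any tension is applied, so the direction of the wrinkles is not dictated by a load. This distinguishes \emph{curvature-driven wrinkling} from the wrinkling of stretched sheets, for which $\Gamma$-limits of a different kind are derived in \cite{bellamarziani,marziani}.

The leading order theory of weakly curved floating shells is due to Tobasco \cite{tobasco}. His main theorem identifies the $\Gamma$-limit of the rescaled energy: the shell covers as much area as it can without being stretched. The convex analysis in \cite{tobasco}, and the patterns compared with experiment in \cite{exact}, start from this limit. The hard part of its derivation is the construction of recovery sequences. In \cite{tobasco}, which contains the only earlier proof known to us, this is done by cutting the shell into small squares and fitting a separate ``herringbone'' pattern, of the type studied in \cite{audoly,kohnnguyen}, into each of them.

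Here we show that the squares are unnecessary. A single explicit herringbone can absorb a compression that varies from point to point. This shortens the proof considerably, and it also lowers the error, so that the theorem extends to a larger parameter regime. We prove the whole $\Gamma$-convergence theorem, compactness included, and use no result of \cite{tobasco}. The subsequent analysis of the limiting problem is not revisited.

\subsection{Preliminaries}

\subsubsection{The energy of a floating shell}

The undeformed shell is the graph of a function $p$ over $\Omega\subset\R^2$. In-plane and out-of-plane displacements $u:\Omega\to\R^2$ and $w:\Omega\to\R$ produce the strain
\[
\varepsilon=e(u)+\tfrac12\nabla w\otimes\nabla w-\tfrac12P,
\qquad\text{where}\quad e(u)=\tfrac12(\nabla u+\nabla u^T),\quad P=\nabla p\otimes\nabla p .
\]
The non-dimensional energy of \cite{tobasco} is the sum of stretching, bending, substrate, and surface terms:
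\begin{equation}\label{eq:energy}
E_{b,k,\gamma}(u,w)=\frac12\int_\Omega|\varepsilon|^2+\frac b2\int_\Omega|\nabla\nabla(w-p)|^2+\frac k2\int_\Omega w^2
+\gamma\Big(\int_\Omega\frac12|\nabla p|^2-\int_{\partial\Omega}u\cdot\hat\nu\Big).
\end{equation}
Here $b,k>0$, $\gamma\ge0$, and $\hat\nu$ is the outer unit normal. The energy is set to $+\infty$ unless $(u,w)\in W^{1,2}\times W^{2,2}$. The effective surface tension and the wrinkling length are
\[
\geff=2\sqrt{bk}+\gamma\qquad\text{and}\qquad l=(b/k)^{1/4}.
\]

\subsubsection{Bounded deformation and other standard facts}\label{sec:facts}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. The space $BD(\Omega)$ consists of those $u\in L^1(\Omega;\R^2)$ for which $e(u)$ is a finite measure, and $\mathcal R$ denotes the kernel of $e$. We use the following facts from \cite{temam,temamstrang}. Every $u\in BD(\Omega)$ lies in $L^2(\Omega)$ and has a boundary trace, with $\int_{\partial\Omega}u\cdot\hat\nu=\tr e(u)(\Omega)$. Weak-$*$ convergence in $BD(\Omega)/\mathcal R$ is weak-$*$ convergence of the measures $e(u_n)$, and a sequence with $|e(u_n)|(\Omega)$ bounded has a subsequence converging in this sense.

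We also use the interpolation inequality \cite[Chapter 5]{adams}
\begin{equation}\label{eq:GN}
\|\nabla w\|_{L^2}^2\le C(\Omega)\big(\|w\|_{L^2}\|\nabla\nabla w\|_{L^2}+\|w\|_{L^2}^2\big),\qquad w\in W^{2,2}(\Omega),
\end{equation}
and the fact that elements of $W^{1,\infty}(\Omega)$ extend to bounded Lipschitz functions on $\R^2$.

\subsection{Statement and discussion of results}

\paragraph{Assumptions.} Throughout the paper,
\begin{equation}\label{eq:A1}
\Omega\subset\R^2\text{ is a bounded Lipschitz domain}\quad\text{and}\quad p\in W^{2,\infty}(\Omega).
\end{equation}
The parameters run along a sequence $(b_n,k_n,\gamma_n)$, whose index we suppress, such that
\begin{equation}\label{eq:A2}
\frac bk\to0,\qquad\frac\gamma k\to0,\qquad\geff\to0,\qquad\text{and}\qquad\frac{(b/k)^{1/6}}{\geff}\to0 .
\end{equation}
We write $E_n$ for the corresponding energies.

\subsubsection{The effective energy}

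To each $u\in BD(\Omega)$ associate the \emph{defect}
\[
\mu_u=P\,dx-2e(u),
\]
and call $u$ \emph{tension-free} if this matrix-valued measure is non-negative. If $u$ is tension-free, let
\[
\Eeff(u,0)=\int_\Omega\frac12|\nabla p|^2-\int_{\partial\Omega}u\cdot\hat\nu=\frac12\tr\mu_u(\Omega).
\]
For all other $(u,w)\in BD(\Omega)\times W^{1,2}(\Omega)$ let $\Eeff(u,w)=+\infty$. Between pairs of displacements, $\wstar$ denotes weak-$*$ convergence in $BD(\Omega)/\mathcal R\times W^{1,2}(\Omega)$.

\begin{theorem}\label{thm:main}
Under \eqref{eq:A1} and \eqref{eq:A2}, the functionals $E_n/\geff$ are equi-coercive and $\Gamma$-converge to $\Eeff$. That is:
\begin{enumerate}
\item ($\Gamma$-liminf inequality) If $(u_n,w_n)\wstar(u,w)$, then $\liminf E_n(u_n,w_n)/\geff\ge\Eeff(u,w)$.
\item (recovery sequences) For every $(u,w)\in BD(\Omega)\times W^{1,2}(\Omega)$ there are $(u_n,w_n)\wstar(u,w)$ with $E_n(u_n,w_n)/\geff\to\Eeff(u,w)$.
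\item (equi-coercivity) If $\limsup E_n(u_n,w_n)/\geff<\infty$, then a subsequence of $(u_n,w_n)$ converges weakly-$*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{tobasco} has the same conclusion under stronger hypotheses. It requires $\Omega$ to be strictly star-shaped, and it has $(b/k)^{1/10}$ in place of the smaller quantity $(b/k)^{1/6}$ in \eqref{eq:A2}. The extension to general domains was anticipated in \cite[Section 4]{tobasco}. We do not claim that the exponent $1/6$ is optimal.
\end{remark}

\subsubsection{Ingredients of the proof}

The first and third parts of the theorem are the easy ones, and our proof of them is a condensed form of the argument in \cite[Section 2]{tobasco}. The new ideas concern the second part. Given a positive definite field $\mu$, one must find small displacements $v$ and $w$ with
\[
2e(v)+\nabla w\otimes\nabla w\approx\mu,
\]
where $w$ is locally a sinusoid of wavenumber $1/l$. One family of wrinkles absorbs only a defect of rank one. A herringbone absorbs a defect of rank two by alternating between two families in parallel bands, with an in-plane shear making up the difference \cite{audoly,kohnnguyen}.

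The herringbones of \cite{tobasco} consist of plane waves, and their bands are oriented by the eigenvectors of $\mu$. Both features require $\mu$ to be constant. It is therefore averaged over squares of side $l_{\mathrm{avg}}$, each square is filled with bands of period $l_{\mathrm{sh}}$, and two kinds of walls join the bands and the squares. There are five lengths to choose. The stretching energy is estimated by $l_{\mathrm{avg}}^2+l/l_{\mathrm{sh}}+l_{\mathrm{sh}}/l_{\mathrm{avg}}$, which is at best of order $l^{2/5}=(b/k)^{1/10}$.

Two observations remove the need for $\mu$ to be constant. First, \emph{the bands can be horizontal and equally wide whatever $\mu$ is}. Indeed, the Cholesky factorization $\mu=\alpha\otimes\alpha+\beta^2\hat e_2\otimes\hat e_2$ gives
\begin{equation}\label{eq:twins}
(\alpha\pm\beta\hat e_2)\otimes(\alpha\pm\beta\hat e_2)=\mu\pm\beta\,(\alpha\otimes\hat e_2+\hat e_2\otimes\alpha),
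\end{equation}
and the last term is cancelled by a displacement that zigzags in $x_2$. Second, \emph{on a thin band every Lipschitz vector field is nearly a gradient}: integrate it along one edge, and extend affinely across the band. So the wrinkles can follow the varying directions $\alpha\pm\beta\hat e_2$, at the correct wavelength, from one side of the shell to the other. With bands of width $h$ the stretching energy is $O(h^2+l/h)$, and $h=l^{1/3}$ gives $l^{2/3}=(b/k)^{1/6}$.

The remaining tools are borrowed. The wrinkle profile with its in-plane corrector is the usual one, found in \cite{kohnnguyen,tobasco} and, with variable amplitude, in the convex integration scheme of Lewicka and Pakzad \cite{lewickapakzad}. To smooth $u$ we use a mollifier of Ern and Guermond \cite{ernguermond}, who build on work of Sch\"oberl. It pulls $u$ back by a map that moves $\Ob$ into $\Omega$. Such a pullback, followed by subtraction of a small multiple of $x$, is applied to $C^1$ von K\'arm\'an short maps by Vizzari \cite{vizzari}, following Conti and Maggi \cite{contimaggi}. What we add to this step is that the inclusion $BD\subset L^2$ controls the error even when $u$ is unbounded.

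\subsection{Outline of the paper}

Section \ref{sec:lower} proves the first and third parts of Theorem \ref{thm:main}. Section \ref{sec:upper} proves the second.

\subsection{Notation}

We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\hat e_1,\hat e_2$ for the standard basis. Both $f=O(g)$ and $|f|\lesssim g$ mean $|f|\le Cg$. The constant may depend on $\Omega$, $p$, and the fixed fields under discussion, but never on $n$, on the small lengths $l,h,t$, or on the position of a band. Mollification at scale $t$ is convolution with $\rho_t=t^{-2}\rho(\cdot/t)$, where $\rho\in C_c^\infty(B(0,1))$ is a fixed non-negative function of integral one.

\section{Compactness and the lower bound}\label{sec:lower}

This section does not use the last condition in \eqref{eq:A2}.

\begin{proposition}\label{prop:lower}
The first and third parts of Theorem \ref{thm:main} hold.
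\end{proposition}

We first collect the consequences of an energy bound.

\begin{lemma}\label{lem:apriori}
Suppose $\limsup E_n(u_n,w_n)/\geff<\infty$. Then the strains $\varepsilon_n$ and the displacements $w_n$ tend to zero in $L^2$. For large $n$, $\nabla w_n$ is bounded in $L^2$, $e(u_n)$ is bounded in $L^1$, and
\begin{equation}\label{eq:D}
\frac{E_n(u_n,w_n)}{\geff}\ge\frac12D_n-o(1),\qquad\text{where}\quad
D_n=\min\big\{\|\nabla w_n\|^2,\ \|w_n\|\,\|\nabla\nabla(w_n-p)\|\big\}.
\end{equation}
\end{lemma}

\begin{proof}
By the divergence theorem, the surface term in \eqref{eq:energy} equals $\gamma\int_\Omega(\frac12|\nabla w|^2-\tr\varepsilon)$. Completing the square gives
\[
E_n(u_n,w_n)+\gamma^2|\Omega|=\frac12\|\varepsilon_n-\gamma Id\|^2+\frac\gamma2\|\nabla w_n\|^2+\frac b2\|\nabla\nabla(w_n-p)\|^2+\frac k2\|w_n\|^2 .
\]
Since $\gamma^2=o(\geff)$, each term on the right is $O(\geff)$. Hence $\|\varepsilon_n\|\to0$, and $\|w_n\|^2\lesssim\geff/k=2\sqrt{b/k}+\gamma/k\to0$. The second term is at least $\frac\gamma2D_n$, and the last two sum to at least $\sqrt{bk}\,D_n$. This proves \eqref{eq:D} and shows that $D_n$ is bounded.

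As $\|w_n\|\to0$, inequality \eqref{eq:GN} gives $\|\nabla w_n\|^2\lesssim\|w_n\|\,\|\nabla\nabla(w_n-p)\|+o(1)$. So $\|\nabla w_n\|^2\lesssim D_n+o(1)$ is bounded. Finally, $e(u_n)=\varepsilon_n+\frac12P-\frac12\nabla w_n\otimes\nabla w_n$ is bounded in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Equi-coercivity follows from the bounds in Lemma \ref{lem:apriori}. For the liminf inequality, let $(u_n,w_n)\wstar(u,w)$. We may assume that the liminf is less than $+\infty$ and, after passing to a subsequence, that it is a limit. The lemma shows that $w=0$ and that
\begin{equation}\label{eq:defect}
\nabla w_n\otimes\nabla w_n=P-2e(u_n)+2\varepsilon_n\ \wstar\ \mu_u\quad\text{as measures on }\Omega .
\end{equation}
In particular $\mu_u\ge0$, so $u$ is tension-free.

Every compactly supported $f\in W^{2,2}(\Omega)$ satisfies, by integration by parts,
\[
\|\nabla f\|^2=-\int_\Omega f\Delta f\le\|f\|\,\|\Delta f\|=\|f\|\,\|\nabla\nabla f\| .
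\]
Take $f=\psi w_n$ for a fixed $\psi\in C_c^\infty(\Omega;[0,1])$. By the lemma, $\nabla f-\psi\nabla w_n\to0$ in $L^2$, while $\nabla\nabla f-\psi\nabla\nabla(w_n-p)$ is bounded in $L^2$. Therefore
\[
\|\psi\nabla w_n\|^2\le\|w_n\|\,\|\nabla\nabla(w_n-p)\|+o(1).
\]
The left side is also at most $\|\nabla w_n\|^2$, so it is at most $D_n+o(1)$. Now \eqref{eq:D} and \eqref{eq:defect} yield
\[
\liminf\frac{E_n(u_n,w_n)}{\geff}\ge\lim\frac12\|\psi\nabla w_n\|^2=\frac12\int_\Omega\psi^2\,d\tr\mu_u .
\]
Let $\psi\uparrow1$ to conclude.
\end{proof}

\section{The single herringbone construction}\label{sec:upper}

This section completes the proof of the theorem.

\begin{proposition}\label{prop:upper}
The second part of Theorem \ref{thm:main} holds.
\end{proposition}

Section \ref{sec:smooth} reduces the problem to defects that are Lipschitz and positive definite. Section \ref{sec:band} constructs the wrinkles in one band, and Section \ref{sec:herr} stacks the bands. The proposition is proved in Section \ref{sec:recovery}.

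\subsection{Smoothing a tension-free displacement}\label{sec:smooth}

\begin{lemma}\label{lem:smooth}
Let $u\in BD(\Omega)$ be tension-free. For small $t>0$ there are $u_t\in C^\infty(\Ob;\R^2)$, with $P-2e(u_t)$ positive definite on $\Ob$, such that
\[
\lim_{t\to0}\|u_t-u\|=0\qquad\text{and}\qquad\limsup_{t\to0}\Eeff(u_t,0)\le\Eeff(u,0).
\]
\end{lemma}

\begin{proof}
There is a field $X\in C_c^\infty(\R^2;\R^2)$ such that $\Phi_t(x)=x+tX(x)$ satisfies
\begin{equation}\label{eq:inward}
B(\Phi_t(x),2t)\subset\Omega\qquad\text{for all }x\in\Ob\text{ and all small }t>0 .
\end{equation}
This is standard (see \cite[Section 2.1]{ernguermond}), and we recall the reason. Cover $\Ob$ by finitely many open sets $V_i$, with vectors $d_i$ such that $B(x+sd_i,2s)\subset\Omega$ for all $x\in V_i\cap\Ob$ and $0<s<s_0$. Where $\Omega$ lies above a Lipschitz graph a long vertical vector will do, and in the interior one can take $d_i=0$. Let $X=\sum_i\psi_id_i$, where the $\psi_i\in C_c^\infty(V_i;[0,1])$ sum to one on $\Ob$. For $|z|<2$, the point $\Phi_t(x)+tz$ is reached from $x$ by the successive steps $t\psi_i(x)(d_i+z)$. If $t$ is small, each step with $\psi_i(x)>0$ starts in $V_i$ and so, by induction, ends in $\Omega$. This gives \eqref{eq:inward}.

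For small $t$, the map $\Phi_t$ is a diffeomorphism of $\R^2$ with Jacobian matrix $F_t=Id+O(t)$. Extend $u$, $\mu_u$, and $P$ by zero, and put
\[
g=\rho_t*u,\qquad\tilde u_t=F_t^T\,(g\circ\Phi_t).
\]
The operators $u\mapsto\tilde u_t$ are uniformly bounded on $L^2(\R^2)$ and converge to the identity on $C_c(\R^2)$. Thus $\tilde u_t\to u$ in $L^2$. By the chain rule,
\[
e(\tilde u_t)=F_t^T\,(e(g)\circ\Phi_t)\,F_t+t\sum_{i=1}^2(g_i\circ\Phi_t)\nabla\nabla X_i .
\]
The last term tends to zero uniformly, because $u\in L^2$ and the Cauchy--Schwarz inequality gives
\[
\sup_y\,t|g(y)|\le\|\rho\|_{L^2(\R^2)}\,\sup_y\|u\|_{L^2(B(y,t))}\to0 .
\]
By \eqref{eq:inward} we have $2e(g)=\rho_t*P-\rho_t*\mu_u$ on $\Phi_t(\Ob)$. Since $P$ is Lipschitz on $\Ob$, \eqref{eq:inward} also gives $(\rho_t*P)\circ\Phi_t=P+O(t)$ there. Hence, on $\Ob$,
\[
P-2e(\tilde u_t)=M_t+R_t,\qquad M_t=F_t^T\big((\rho_t*\mu_u)\circ\Phi_t\big)F_t\ge0,\qquad\max_{\Ob}|R_t|\to0 .
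\]
Set $c_t=t+\max_{\Ob}|R_t|$ and $u_t=\tilde u_t-\frac12c_tx$. Then $u_t\to u$ in $L^2(\Omega)$, and $P-2e(u_t)=M_t+R_t+c_tId\ge t\,Id$. Finally, using $\mu_u\ge0$ and changing variables,
\[
2\Eeff(u_t,0)=\int_\Omega\tr M_t+o(1)\le(1+O(t))\int_{\R^2}\rho_t*\tr\mu_u+o(1)=\tr\mu_u(\Omega)+o(1).\qedhere
\]
\end{proof}

\subsection{Wrinkles of varying direction in a thin band}\label{sec:band}

Since $b=\sqrt{bk}\,l^2$ and $k=\sqrt{bk}\,l^{-2}$, the bending and substrate terms are governed by the density
\[
q(w)=\frac12\big(l^2|\nabla\nabla w|^2+l^{-2}w^2\big).
\]
The next lemma absorbs a rank one defect $\xi\otimes\xi$ in a band, and identifies $q$ up to a divergence.

\begin{lemma}\label{lem:band}
Let $\xi:\Ob\to\R^2\setminus\{0\}$ be Lipschitz, let $0<l\le h\le1$, and let $S=\R\times[y,y+h]$. There are smooth $v:\R^2\to\R^2$ and $w:\R^2\to\R$ such that, on $\Ob\cap S$,
\begin{gather}
|v|+|w|\lesssim l,\qquad|\nabla v|+|\nabla w|+l|\nabla\nabla w|\lesssim1,\label{eq:band-size}\\
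2e(v)+\nabla w\otimes\nabla w=\xi\otimes\xi+O(h),\label{eq:band-strain}\\
q(w)=|\xi|^2+2\dv v+O(h).\label{eq:band-energy}
\end{gather}
\end{lemma}

\begin{proof}
Extend $|\xi|$ and $\xi/|\xi|$ to bounded Lipschitz functions on $\R^2$, and let $a$ and $\eta$ be their mollifications at scale $h$. These and their first derivatives are $O(1)$, and their second derivatives are $O(1/h)$. On $\Ob$ we have $a=|\xi|+O(h)$ and $\eta=\xi/|\xi|+O(h)$. Define the phase
\[
\phi(x)=\int_0^{x_1}\eta_1(s,y)\,ds+(x_2-y)\,\eta_2(x_1,y).
\]
Its gradient is $\nabla\phi(x)=\eta(x_1,y)+(x_2-y)\,\partial_1\eta_2(x_1,y)\,\hat e_1$. As $|x_2-y|\le h$ in the band,
\[
\nabla\phi=\eta+O(h)\qquad\text{and}\qquad\nabla\nabla\phi=O(1)\qquad\text{on }S .
\]
With $\theta=\phi/l$, let
\[
w=\sqrt2\,l\,a\sin\theta\qquad\text{and}\qquad v=-\frac l4\,a^2\sin(2\theta)\,\eta .
\]
Differentiating and using $l\le h$, we find on $\Ob\cap S$ that
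\begin{alignat*}{2}
\nabla w&=\sqrt2\,a\cos\theta\,\nabla\phi+O(l)&&=\sqrt2\cos\theta\;\xi+O(h),\\
\nabla v&=-\tfrac12a^2\cos(2\theta)\,\eta\otimes\nabla\phi+O(l)&&=-\tfrac12\cos(2\theta)\;\xi\otimes\xi+O(h),\\
l\nabla\nabla w&=-\sqrt2\,a\sin\theta\,\nabla\phi\otimes\nabla\phi+O(l+l^2/h)&&=-\sqrt2\sin\theta\;\xi\otimes\xi/|\xi|+O(h).
\end{alignat*}
This gives \eqref{eq:band-size}. It also gives \eqref{eq:band-strain}, since $2\cos^2\theta-\cos2\theta=1$. Lastly, $l^2|\nabla\nabla w|^2$ and $l^{-2}w^2$ both equal $2\sin^2\theta\,|\xi|^2+O(h)$, while $2\dv v=-\cos(2\theta)|\xi|^2+O(h)$. So \eqref{eq:band-energy} follows from $2\sin^2\theta=1-\cos2\theta$.
\end{proof}

\subsection{One herringbone for a variable defect}\label{sec:herr}

\begin{lemma}\label{lem:herr}
Let $\mu$ be a Lipschitz field of symmetric, positive definite matrices on $\Ob$, and let $0<2l<h\le1$. There are a Lipschitz map $v:\Ob\to\R^2$ and a function $w\in C^\infty(\Ob)$ such that $|v|+|w|\lesssim h$ and
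\[
\int_\Omega|2e(v)+\nabla w\otimes\nabla w-\mu|^2\lesssim h^2+\frac lh,\qquad
\int_\Omega q(w)=\int_\Omega\tr\mu+O\Big(h+\frac lh\Big).
\]
\end{lemma}

\begin{proof}
Divide the plane into the bands $S_j=\R\times[jh,(j+1)h]$, $j\in\Z$.

\medskip\noindent\emph{Step 1: shear the bands to make the defect rank one.}
The fields
\[
\alpha=\frac{(\mu_{11},\mu_{12})}{\sqrt{\mu_{11}}}\qquad\text{and}\qquad\beta=\sqrt{\frac{\det\mu}{\mu_{11}}}
\]
are Lipschitz on $\Ob$ and satisfy $\mu=\alpha\otimes\alpha+\beta^2\hat e_2\otimes\hat e_2$. Define
\[
\xi_j=\alpha+(-1)^j\beta\hat e_2\qquad\text{and}\qquad\vsh=-\dist(x_2,2h\Z)\,\beta\alpha .
\]
There are only two distinct fields $\xi_j$. Neither vanishes, since their first component is $\sqrt{\mu_{11}}$. The map $\vsh$ is Lipschitz, with $|\vsh|\lesssim h$ and $\nabla\vsh=-(-1)^j\beta\,\alpha\otimes\hat e_2+O(h)$ a.e.\ on $\Omega\cap S_j$. By \eqref{eq:twins},
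\begin{equation}\label{eq:shear}
2e(\vsh)+\xi_j\otimes\xi_j=\mu+O(h)\qquad\text{a.e.\ on }\Omega\cap S_j .
\end{equation}

\medskip\noindent\emph{Step 2: wrinkle each band.}
Let $(v_j,w_j)$ be given by Lemma \ref{lem:band} for $\xi_j$ and $S_j$. Choose a smooth cutoff $\chi=\chi(x_2)\in[0,1]$ that vanishes near $h\Z$, equals one where $\dist(x_2,h\Z)\ge l$, and obeys $l|\chi'|+l^2|\chi''|\lesssim1$. Set
\[
\vwr=\chi v_j\quad\text{and}\quad w=\chi w_j\quad\text{on }S_j,\qquad v=\vsh+\vwr .
\]
Then $\vwr$ and $w$ are smooth. By the product rule they satisfy \eqref{eq:band-size} on all of $\Ob$. In particular $|v|+|w|\lesssim h$.

\medskip\noindent\emph{Step 3: integrate.}
The walls $W=\{x\in\Omega:\dist(x_2,h\Z)<l\}$ lie in $O(1/h)$ strips of width $2l$, so $|W|\lesssim l/h$. Almost everywhere in $\Omega$,
\begin{align*}
2e(v)+\nabla w\otimes\nabla w&=\mu+O(h+\mathbf 1_W),\\
q(w)&=\tr\mu+2\dv(\vwr-\vsh)+O(h+\mathbf 1_W).
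\end{align*}
Off $W$, the first line follows from \eqref{eq:band-strain} and \eqref{eq:shear}, and the second from \eqref{eq:band-energy} and the trace of \eqref{eq:shear}. On $W$, both lines hold because every term is $O(1)$. The first line gives the first estimate of the lemma. The second line gives the other, since
\[
\int_\Omega\dv(\vwr-\vsh)=\int_{\partial\Omega}(\vwr-\vsh)\cdot\hat\nu=O(h).\qedhere
\]
\end{proof}

\subsection{Recovery sequences}\label{sec:recovery}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
If $\Eeff(u,w)=+\infty$, the constant sequence works by Proposition \ref{prop:lower}. It remains to treat pairs $(u,0)$ with $u$ tension-free.

Suppose first that $u\in C^\infty(\Ob;\R^2)$ and that $\mu=P-2e(u)$ is positive definite on $\Ob$. It is Lipschitz by \eqref{eq:A1}. For large $n$, let $(v_n,w_n)$ be given by Lemma \ref{lem:herr} with $h=l^{1/3}$, and put $u_n=u+v_n$. Then $u_n\to u$ uniformly. We evaluate the terms of \eqref{eq:energy} in turn.
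\begin{itemize}
\item The strain is $\frac12(2e(v_n)+\nabla w_n\otimes\nabla w_n-\mu)$, so the stretching term is $O(l^{2/3})$.
\item Since $\int_\Omega q(w_n)$ is bounded, so is $l\|\nabla\nabla w_n\|$. The bending and substrate terms therefore sum to
\begin{align*}
\frac{\sqrt{bk}}2\Big(\|l\nabla\nabla w_n-l\nabla\nabla p\|^2+l^{-2}\|w_n\|^2\Big)
&=\sqrt{bk}\,\Big(\int_\Omega q(w_n)+O(l)\Big)\\
&=2\sqrt{bk}\,\big(\Eeff(u,0)+O(l^{1/3})\big).
\end{align*}
\item The surface term is $\gamma\big(\Eeff(u,0)-\int_{\partial\Omega}v_n\cdot\hat\nu\big)=\gamma\big(\Eeff(u,0)+O(l^{1/3})\big)$.
\end{itemize}
Adding these, and using $l^{2/3}=(b/k)^{1/6}$ together with \eqref{eq:A2}, we obtain
\[
\frac{E_n(u_n,w_n)}{\geff}=\Eeff(u,0)+O\Big(l^{1/3}+\frac{l^{2/3}}{\geff}\Big)\longrightarrow\Eeff(u,0).
\]

Now let $u\in BD(\Omega)$ be any tension-free displacement. Let $u^m$ be the approximations of Lemma \ref{lem:smooth} along a sequence $t_m\to0$, and let $(u^m_n,w^m_n)$ be the sequences just built for them. Choose $N_1<N_2<\cdots$ so that
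\[
\|u^m_n-u^m\|\le\frac1m\quad\text{and}\quad\frac{E_n(u_n^m,w_n^m)}{\geff}\le\Eeff(u^m,0)+\frac1m\qquad\text{for }n\ge N_m .
\]
Set $(u_n,w_n)=(u_n^m,w_n^m)$ for $N_m\le n<N_{m+1}$. Then $u_n\to u$ in $L^2$ and
\[
\limsup\frac{E_n(u_n,w_n)}{\geff}\le\Eeff(u,0)<\infty .
\]
By Lemma \ref{lem:apriori}, $e(u_n)$ is bounded in $L^1$ and $w_n\rightharpoonup0$ in $W^{1,2}$. Hence $(u_n,w_n)\wstar(u,0)$. Proposition \ref{prop:lower} supplies the matching lower bound, so the rescaled energies converge to $\Eeff(u,0)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
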